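\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\Yi}{\scrY^{(n)}_\infty}
\newcommand{\Vi}{\scrV^{(n)}_\infty}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\BIB}{\mathrm{BIB}}
\newcommand{\Sa}{S_{\mathrm{arc}}}
\newcommand{\So}{S_{\mathrm{out}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Koszulity of the properad $\scrY^{(n)}$, genus by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
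Takeda proved that the dioperad $\scrY^{(n)}$, whose homotopy algebras are pre-Calabi--Yau algebras with vanishing copairing, is Koszul. We find the sharp form of this theorem in every genus: the genus $\gamma$ part of the properadic cobar construction has homology exactly in the syzygy degrees $0,\dots,\max(\gamma-1,0)$. So Koszulity persists in genus one and fails in each higher genus, and the enveloping properad is not Koszul. The proof identifies this homology with twisted homology of mapping class groups. We also compute the top homology, give a combinatorial formula for the dimensions of $\scrY^{(n)}$, and show that the dioperad of balanced infinitesimal bialgebras is Koszul.
\\ \\
{\it Mathematics Subject Classification} (2020). 18M85, 18M70; 57K20, 05E45.\\
\emph{Keywords.} Properads, Koszul duality, arc complexes, mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}
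\noindent Operations with several inputs and outputs can be composed along trees, which leads to \emph{dioperads}, or along all connected directed acyclic graphs, which leads to \emph{properads}. A dioperad $\mathscr Q$ has an enveloping properad $F\mathscr Q$, graded by the \emph{genus} (first Betti number) of the composition graph. When $\mathscr Q$ is quadratic, $F\mathscr Q$ is called Koszul if the cobar construction on its Koszul dual is a resolution \cite{Val}. Koszulity of $\mathscr Q$ is the genus zero part of this condition.

Our subject is the quadratic dioperad $\scrY^{(n)}$ of Emprin and Takeda \cite{ET}. Its generators are
\begin{itemize}
\item a product $\mu$ of degree zero,
\item a coproduct $\alpha$ of homological degree $1-n$,
\item a cyclic rank three tensor $\beta$ of homological degree $2-2n$.
\end{itemize}
These are the three directed trivalent planar corollas having an output. There is one relation for each directed four-valent planar corolla having an output, namely the signed sum of its expansions into two generators. Write $\Yi$ for the \emph{properadic} cobar construction on the Koszul dual of $F\scrY^{(n)}$. It carries a syzygy grading, and its homology in syzygy degree zero is $F\scrY^{(n)}$.

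Takeda \cite{Tak} proved that the genus zero part of $\Yi$ has no other homology, and left open whether the same is true in all genera. We answer this as follows.

\begin{theorem}\label{thm:main}
Let $n\in\ZZ$ and $\gamma\ge0$. The genus $\gamma$ part of $\Yi$ has non-zero homology in syzygy degree $i$ if and only if
\[ 0\le i\le \max(\gamma-1,0). \]
Hence $\Yi\to F\scrY^{(n)}$ is a quasi-isomorphism in genus zero and one, and in no other genus. In particular, the properad $F\scrY^{(n)}$ is not Koszul.
\end{theorem}

\noindent The graphs spanning $\Yi$ are ribbon graphs, so this complex splits into summands $\Yi(\Sigma)$ indexed by marked surfaces, whose boundaries are divided into input and output sides (Section~\ref{sec:surfaces}). Call an arc in $\Sigma$ \emph{peripheral} if it cuts off a polygon. Let $\delta(\Sigma)\ge1$ be the number of systems of disjoint peripheral arcs, the empty one included, for which every complementary piece contains an output side.

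\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a marked surface with mapping class group $\Gamma$, whose ribbon graphs have genus $\gamma$.
\begin{enumerate}[(i)]
\item For all $i$ we have $H_i(\Yi(\Sigma))\cong H_i(\Gamma;M(\Sigma)\otimes L)$, where $M(\Sigma)$ is the top homology of the complex of cleavings of Definition~\ref{def:cleaving} and $L$ is the sign character \eqref{eq:L}.
\item If $\gamma=0$, that is, if $\Sigma$ is a polygon, then $\dim H_0(\Yi(\Sigma))=\delta(\Sigma)$.
\item If $\gamma\ge2$, then $H_{\gamma-1}(\Yi(\Sigma))$ has dimension $(\gamma-1)!\,\delta(\Sigma)$ when $\Sigma$ is a sphere with $\gamma+1$ holes and no punctures, and is zero otherwise.
\end{enumerate}
\end{theorem}

\noindent Part (ii) says that the dimension of $\scrY^{(n)}$ in a planar arity $(k;i_1,\dots,i_k)$ is the number of dissections of the corresponding polygon in which each region has an output side. For $k=2$ this is the number $(i_1+1)(i_2+1)-1$ found in \cite{Tak}, where the case $k\ge3$ was left open. With no inputs and $k=3,\dots,7$ one gets $1,3,11,43,176$. Part (iii) gives an explicit obstruction to Koszulity: for a pair of pants with one output and two inputs, $H_1$ is one-dimensional.

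The idea of the proof is to draw the graphs on $\Sigma$ and to consider them up to isotopy, before dividing by $\Gamma$. We show that this lifted complex is a resolution for \emph{every} surface. All higher homology of $\Yi$ therefore comes from $\Gamma$, and we control it by a spectral sequence built from the mapping class groups of the pieces of $\Sigma$. We do not compute the groups in degrees strictly between $0$ and $\gamma-1$ for each individual surface.

\subsection{Relation to other results}
Three relatives of $\scrY^{(n)}$ are discussed in \cite{Tak}: the dioperad $\mathrm{DPois}$ of double Poisson algebras, Quesney's dioperad $\BIB^\lambda$ of balanced infinitesimal bialgebras \cite{Que}, and the dioperad $\scrV^{(n)}$ of associative algebras with a copairing. The first is Koszul both as a dioperad and as a properad, see \cite{LV}, and the last is a Koszul dioperad \cite{PT}. Let $\Vi$ be the dg properad of pre-Calabi--Yau algebras. The use of moduli spaces of curves as an obstruction in this setting is due to Merkulov.

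\begin{theorem*}[\cite{Mer25,Mer26}]
The properad $F\BIB^\lambda$ is not Koszul, and the map $\Vi\to F\scrV^{(n)}$ is not a quasi-isomorphism.
\end{theorem*}

\noindent From the second statement it is concluded in \cite{Mer26} that $F\scrV^{(n)}$ is not Koszul. These results do not decide the case of $\scrY^{(n)}$. For instance, a Dehn twist gives $\Vi$ higher homology already in genus one, where $\Yi$ has none.

The table in \cite{Tak} also lists dioperadic Koszulity of $\BIB^\lambda$ as unknown. We give a short direct proof in Section~\ref{sec:bib}.

\begin{theorem}\label{thm:bib}
For every $\lambda$, the dioperad $\BIB^\lambda$ is Koszul.
\end{theorem}

\noindent Khoroshkin \cite{Kho} has constructed rewriting systems for dioperads obtained by colouring the legs of a cyclic operad. The Koszul dual of $\BIB^\lambda$ is of this kind, so his method may give another route to Theorem~\ref{thm:bib}. His functional equation for Koszul dioperads also determines the generating series of $\scrY^{(n)}$ implicitly. The table now reads as follows.
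\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $\mathrm{DPois}$ & $\BIB^\lambda$ & $\scrY^{(n)}$ & $\scrV^{(n)}$\\ \hline
Koszul dioperad & Yes & Yes (Theorem~\ref{thm:bib}) & Yes \cite{Tak} & Yes \cite{PT}\\ \hline
Koszul properad & Yes & No \cite{Mer25} & No (Theorem~\ref{thm:main}) & No \cite{Mer26}\\ \hline
\end{tabular}
\end{center}

\medskip
Several ingredients of our proof have precedents. Proposition~\ref{prop:V} is a version of the known relation between directed ribbon graphs and moduli spaces \cite{KTV,Mer25}. We prove it in the equivariant form that we need, using a spanning tree map of the kind used for oriented graph complexes, as in \cite{AWZ}. The double complex in Proposition~\ref{prop:resolution} extends to all surfaces Takeda's covering by cloven subcomplexes. The complex of cleavings is a variant of Harer's complex of non-separating arc systems \cite{Har85}.

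\section*{Notation and conventions}
\noindent The ground field $\kk$ has characteristic zero. An operation of arity $(k;m)$ has $k$ outputs and $m$ inputs. For a finite set $S$, the line $\det S$ is the top exterior power of $\kk^S$. The letter $\gamma$ denotes the genus of a graph, and $g$ the genus of a surface. The homology of $\Yi$ is always indexed by syzygy degree.

\section{Marked surfaces}\label{sec:surfaces}

\subsection{Koszul duality}\label{sec:koszul}
We use the description of $\Vi$ by ribbon graphs; see \cite[\S2.1]{Mer26}, where the parameter $d$ is our $4-n$. This properad is freely generated by corollas with cyclically ordered legs, of all arities $(k;m)$ with $k\ge1$ except $(1;0)$ and $(1;1)$. The generator $\nu$ of arity $(2;0)$ is the copairing. So $\Vi$ is spanned by connected directed ribbon graphs with labelled legs, having no directed cycles and no sinks, in which every vertex other than $\nu$ is at least trivalent. The differential sums over all ways of splitting a vertex into two allowed vertices joined by one edge.

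Order the legs by their labels. For even $n$, a graph $G$ is oriented by ordering its set $E$ of internal edges, and the differential puts the new edge first. For odd $n$, one orders the set $W$ of vertices instead. By the exact sequence
\[ 0\to H_1(G,\Out)\to\kk^{E\sqcup\Out}\to\kk^{W}\to0, \]
where $\Out$ is the set of outputs, the odd rule is the even rule twisted by the determinant of $H_1(G,\Out)$.

\begin{theorem*}[\cite{ET}]
The quadratic dual of $F\scrY^{(n)}$ is a codioperad, and its cobar construction $\Yi$ is the quotient of $\Vi$ by the ideal generated by $\nu$.
\end{theorem*}

\noindent Thus $\Yi$ is spanned by the graphs without bivalent vertices. The \emph{syzygy degree} of such a graph is the sum over its vertices of the valence minus three. The differential lowers it by one.

\subsection{Arc complexes}
\begin{definition}
A \emph{marked surface} $\Sigma$ is a compact connected oriented surface of genus $g$ with $b\ge1$ boundary circles, together with a finite set of marked points meeting every boundary circle. The $s\ge0$ interior marked points are \emph{punctures}. The boundary segments between marked points are \emph{sides}; they are labelled, and divided into $k\ge1$ outputs and some inputs. A \emph{holed sphere} has $g=s=0$, and a \emph{polygon} is a holed sphere with $b=1$. We require polygons to have at least three sides.
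\end{definition}

\noindent Let $\Gamma=\Gamma(\Sigma)$ be the group of mapping classes that fix the boundary pointwise and may permute the punctures. Let $\Sigma^\circ$ be the complement of the marked points, and put
\[ \gamma(\Sigma)=b_1(\Sigma^\circ)=2g+b+s-1,\qquad r(\Sigma)=k-\chi(\Sigma^\circ)=k+\gamma(\Sigma)-1 .\]
The space $H=H^1(\Sigma^\circ,\Out;\kk)$ has dimension $r=r(\Sigma)$, and $\Gamma$ acts by signs on the line
\begin{equation}\label{eq:L}
L=(\Lambda^rH)^{\otimes n}.
\end{equation}

An \emph{arc} is an isotopy class of simple paths between marked points, neither contractible nor isotopic to a side. An \emph{arc system} is a set of distinct arcs with disjoint interiors. These are the simplices of the \emph{arc complex}, and the link of a system is the join of the arc complexes of the pieces into which it cuts $\Sigma$. A system \emph{fills} if all pieces are polygons. Let $N$ be the number of arcs in a triangulation.

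The group $\Gamma$ acts freely on filling systems. Indeed, a mapping class preserving one fixes a polygon adjacent to the boundary, hence its neighbours, hence every polygon. We need two classical results.

\begin{theorem*}[\cite{Har86,Hat}]
The arc complex of a polygon is a PL sphere of dimension $N-1$. That of any other marked surface is contractible.
\end{theorem*}

\begin{theorem*}[{\cite[Theorem 4.1]{Har86}}]
The virtual cohomological dimension of $\Gamma(\Sigma)$ is
\begin{equation}\label{eq:vcd}
h(\Sigma)=\begin{cases}0&\text{if }\gamma=0,\\ 2b+s-3=2\gamma-1-s&\text{if }g=0,\ \gamma\ge1,\\ 4g+2b+s-4=2\gamma-2-s&\text{if }g\ge1.\end{cases}
\end{equation}
\end{theorem*}

\noindent (For $\gamma\le1$ the group is trivial or infinite cyclic, and the formula is immediate.) For a holed sphere with $\gamma\ge1$, the group $\Gamma$ is the product of $\ZZ^\gamma$ with the pure braid group on $\gamma$ strands, so by \cite{Arn}
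\begin{equation}\label{eq:arnold}
\dim H_{2\gamma-1}(\Gamma;\kk)=(\gamma-1)!.
\end{equation}
This group is generated by Dehn twists, which act unipotently on $H$. Hence $L$ is trivial for holed spheres.

Let $R(\Sigma)$ be the sum of the lines $\det A$ over all filling systems $A$, with $\det A$ in degree $N-|A|$. Its differential adds an arc $a$ in all possible ways and multiplies by $a$ on the left. The next lemma is standard.

\begin{lemma}\label{lem:R}
The homology of $R(\Sigma)$ is one-dimensional and lies in degree zero.
\end{lemma}
\begin{proof}
For a polygon, $R(\Sigma)$ is the augmented cochain complex of an $(N-1)$-sphere. Otherwise, let $U$ be the union of the open simplices of filling systems. Their links are joins of PL spheres, so $U$ is a manifold of dimension $N-1$, and $H_j(R(\Sigma))=H^{N-1-j}_c(U)$. By Poincar\'e duality it suffices to show that $U$ is contractible.

The space $U$ deformation retracts onto the order complex of the poset of filling systems. We obtain this from the order complex of all non-empty systems, which is contractible, by deleting the non-filling systems in order of increasing size. When $A$ is deleted, its proper subsets are gone and its proper supersets remain. Its link is then a subdivision of its link in the arc complex, which is a join with a contractible factor. So no deletion changes the homotopy type.
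\end{proof}

\section{The lifted complex of $\scrV^{(n)}$}\label{sec:V}

\subsection{Flows}
Let $G$ be a finite connected graph with a root vertex $\infty$.

\begin{definition}
A \emph{flow} on $G$ is a set $D$ of edges, each given a direction, such that there is no directed cycle, no edge leaves $\infty$, and some edge leaves each other vertex. The remaining edges form the set $B$ of \emph{broken} edges.
\end{definition}

\noindent The flows with fewest edges are the spanning trees, directed towards $\infty$. Introduce an odd symbol $\theta_e$ for each directed edge, changing sign when $e$ is reversed, and assign to a flow the line spanned by $\prod_{e\in B}\theta_e$. The sum of these lines is a complex $\mathrm{Fl}(G)$. Its differential sums over the edges $e\in D$ whose removal leaves a flow, breaking $e$ and multiplying by $\theta_e$ on the left.

\begin{lemma}\label{lem:flows}
The homology of $\mathrm{Fl}(G)$ is one-dimensional and lies in the degree of the spanning trees.
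\end{lemma}
\begin{proof}
If $\infty$ is the only vertex, the only flow is empty. Otherwise choose an edge $e$ from a vertex $v\ne\infty$ to $\infty$. The flows in which $e$ is the only edge leaving $v$ span a subcomplex isomorphic to $\mathrm{Fl}(G/e)$. Breaking $e$ is a bijection from the other flows containing $e$ to the flows not containing $e$, because adding an edge into $\infty$ never creates a directed cycle. So the quotient is the cone of an isomorphism, and we conclude by induction.
\end{proof}

\subsection{Graphs drawn on a surface}
For a filling system $A$, let $G_A$ be the rooted graph with one vertex for each polygon, one edge across each arc, and one edge to a root $\infty$ across each output side. Then $H^1(G_A)=H$, so each directed edge $e$ has a class $[e]\in H$. This class does not change when arcs are added to $A$. A flow on $G_A$ has $|B|\le r$, with equality exactly for spanning trees.

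Define
\[ \tV(\Sigma)=\bigoplus_{A\text{ filling}}\det A\otimes\mathrm{Fl}(G_A),\qquad \deg(A,D)=(N-|A|)+(r-|B|). \]
We treat the arcs as odd symbols anticommuting with the $\theta_e$. The differential is $d_1+d_2$, where $d_2$ is the differential of flows. The part $d_1$ adds a directed diagonal $a$ to one of the polygons, in all ways that give a flow, and multiplies by $a$ on the left. The pairs $(A,D)$ with $B\ne\emptyset$ span a subcomplex. Let $\tY(\Sigma)$ be the quotient, regraded by $N-|A|$. Both $\tV(\Sigma)$ and $\tY(\Sigma)$ are bounded complexes of free $\kk\Gamma$-modules.

A pair $(A,D)$ determines a graph in $\Vi$: remove the root, add the input legs, and put a vertex $\nu$ on each broken edge. If $e$ crosses a broken arc $a$ from $u$ to $v$, it is replaced by two edges $e'\colon\nu\to u$ and $e''\colon\nu\to v$, and we identify $\theta_e\,a$ with $e'e''$. Both expressions change sign when $e$ is reversed. For a broken output we identify $\theta_e$ with the new internal edge, and for an unbroken arc we identify $a$ with the edge crossing it. Then $d_1+d_2$ becomes vertex splitting with the even sign rule, $d_2$ being the splitting off of a vertex $\nu$.

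Conversely, take a graph in $\Yi$ other than the unit, replace its vertices by polygons and glue them along the edges. This gives a marked surface with a filling system and a flow with $B=\emptyset$, uniquely up to homeomorphism. Apart from the unit, the genus $\gamma$ part of $\Yi$ is therefore the direct sum, over the homeomorphism types of marked surfaces with $\gamma(\Sigma)=\gamma$, of the complexes
\begin{equation}\label{eq:coinv}
\Yi(\Sigma)\cong(\tY(\Sigma)\otimes L)_\Gamma .
\end{equation}
The factor $L$ accounts for the odd sign rule, and $N-|A|$ is the syzygy degree.

\begin{proposition}\label{prop:V}
There is a $\Gamma$-invariant quasi-isomorphism $\varepsilon\colon\tV(\Sigma)\to\kk$ that is non-zero on every pair $(A,D)$ of degree zero.
\end{proposition}
\begin{proof}
Define $\pi\colon\tV(\Sigma)\to R(\Sigma)\otimes\Lambda^rH$ by substituting $[e]$ for $\theta_e$ if $|B|=r$, and by zero otherwise. We check that $\pi$ is a chain map.

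If $|B|=r$, each polygon has one outgoing edge. Then $d_2$ vanishes and each diagonal has exactly one allowed direction, so $\pi d=d\pi$. If $|B|\le r-2$, both sides vanish. If $|B|=r-1$, one polygon $v$ has two outgoing edges $e_1,e_2$ and the others have one, and we must show that
\[ ([e_1]+[e_2])\wedge\textstyle\bigwedge_{e\in B}[e]=0 .\]
Let $X$ be the set of polygons from which the flow reaches $v$, including $v$. No edge of $D$ enters $X$, and those leaving $X$ are exactly $e_1$ and $e_2$. The coboundary of the indicator function of $X$ thus expresses $[e_1]+[e_2]$ as a combination of classes of broken edges, as required.

Now filter by $|A|$. On the graded pieces, $\pi$ is given by the maps $\mathrm{Fl}(G_A)\to\Lambda^rH$. These are non-zero on spanning trees, so they are quasi-isomorphisms by Lemma~\ref{lem:flows}. By Lemma~\ref{lem:R}, the homology of $\tV(\Sigma)$ is one-dimensional and lies in degree zero.

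It remains to construct $\varepsilon$. A graph of degree zero has only the vertices $\mu$ and $\nu$, so each internal edge and each input leg enters exactly one $\mu$. Let $\varepsilon=\pm1$ be the sign comparing the given order of the internal edges, followed by the input legs, with
\[ \prod_{\text{vertices }\mu}(\text{left input})\wedge(\text{right input}). \]
This is $\Gamma$-invariant. A graph of degree one has a single further vertex, of arity $(1;3)$ or $(2;1)$, and its differential has two terms. Call the new edge $f$. In arity $(1;3)$, with inputs $x,y,z$, the two terms contribute to the displayed product the factors $(xy)(fz)=fxyz$ and $(xf)(yz)=-fxyz$. In arity $(2;1)$, with input $x$, they contribute $fx$ and $xf=-fx$. So $\varepsilon d=0$, and $\varepsilon$ induces a non-zero map between one-dimensional spaces.
\end{proof}

\section{Homology of the properad $\Yi$}\label{sec:Y}

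\subsection{Cleavings}
\begin{definition}\label{def:cleaving}
A \emph{cleaving} of $\Sigma$ is a set $S=\Sa\sqcup\So$, where $\Sa$ is an arc system and $\So$ is a set of output sides, such that each piece of $\Sigma$ cut along $\Sa$ contains an output side not in $\So$.
\end{definition}

\noindent Subsets of cleavings are cleavings. Let $C(\Sigma)$ be the augmented simplicial chain complex, with $C_p(\Sigma)=\bigoplus_{|S|=p}\det S$, and put $M(\Sigma)=H_r(C(\Sigma))$.

We make the pieces $\Sigma_1,\dots,\Sigma_t$ of a cleaving into marked surfaces by declaring the new sides, and the sides in $\So$, to be inputs. Cutting along an arc raises $\chi(\Sigma^\circ)$ by one, so
\begin{equation}\label{eq:additive}
\sum_j r(\Sigma_j)=r-|S|,\qquad \sum_j\gamma(\Sigma_j)=\gamma-(|\Sa|-t+1)\le\gamma .
\end{equation}
In particular $|S|\le r$. Equality holds in the last inequality exactly when the dual graph of $\Sa$ is a tree.

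\begin{proposition}\label{prop:resolution}
For every marked surface, $\tY(\Sigma)$ is a free resolution of the $\kk\Gamma$-module $M(\Sigma)$. Moreover there is a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{[S],\ |S|=p}H_q(\Gamma_S;\det S\otimes L)\ \Longrightarrow\ H_{p+q-r}(\Yi(\Sigma)),
\end{equation}
with differentials $d^\rho\colon E^\rho_{p,q}\to E^\rho_{p-\rho,q+\rho-1}$. The sum is over $\Gamma$-orbits of cleavings, and $\Gamma_S$ is the stabilizer of $S$.
\end{proposition}
\begin{proof}
For a cleaving $S$, let $\tV_S\subset\tV(\Sigma)$ be spanned by the pairs $(A,D)$ with $S\subset B$. It is a subcomplex, since the differential never shrinks $B$. Giving such a pair is the same as giving a filling system and a flow on each piece. Factoring out the symbols that belong to $S$, we get an isomorphism of complexes
\[ \tV_S\cong\tV(\Sigma_1)\otimes\dots\otimes\tV(\Sigma_t), \]
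which preserves degrees by \eqref{eq:additive}. By Proposition~\ref{prop:V} applied to the pieces, the homology of $\tV_S$ is one-dimensional and lies in degree zero. The map $\varepsilon$ of $\Sigma$ is non-zero on $\tV_S$, so it makes $\tV_S$ a free resolution of the trivial $\kk\Gamma_S$-module.

Form the double complex
\[ T=\bigoplus_S\det S\otimes\tV_S, \]
with $\det S$ in degree $|S|$. Its horizontal differential combines the simplicial boundary with the inclusions $\tV_S\subset\tV_{S\setminus\{e\}}$. By the previous paragraph, $\mathrm{id}\otimes\varepsilon\colon T\to C(\Sigma)$ is a quasi-isomorphism.

Next fix a pair $(A,D)$. Every subset of $B$ is a cleaving, because the flow leads from any polygon to an unbroken output without crossing a broken arc. So the horizontal complex at $(A,D)$ is the augmented chain complex of the full simplex on $B$, which is acyclic unless $B=\emptyset$. Hence the projection $T\to\tY(\Sigma)$ onto the terms with $B=\emptyset$ is a quasi-isomorphism. It lowers degrees by $r$, and we obtain equivariant isomorphisms
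\[ H_i(\tY(\Sigma))\cong H_{r+i}(C(\Sigma)). \]
The right side vanishes for $i>0$, since $|S|\le r$. This proves the first claim.

Both $T$ and $\tY(\Sigma)$ are bounded complexes of free modules. So the projection remains a quasi-isomorphism after tensoring with $L$ and taking coinvariants. Filtering $(T\otimes L)_\Gamma$ by $|S|$ and using \eqref{eq:coinv} gives \eqref{eq:ss}.
\end{proof}

\noindent Together with \eqref{eq:coinv}, this proves Theorem~\ref{thm:surface}(i). For a polygon the group $\Gamma$ is trivial, and we recover the theorem of \cite{Tak}.

Let $C^{\mathrm{per}}(\Sigma)\subset C(\Sigma)$ be spanned by the cleavings all of whose arcs are peripheral.

\begin{lemma}\label{lem:per}
The homology of $C^{\mathrm{per}}(\Sigma)$ lies in degree $k-1$ and has dimension $\delta(\Sigma)$.
\end{lemma}
\begin{proof}
Filter by $|\Sa|$. The arc systems that occur are exactly those counted by $\delta(\Sigma)$. Fix one. Its arcs are separating, so it has $t=|\Sa|+1$ pieces, containing $k_1,\dots,k_t\ge1$ output sides of $\Sigma$. The set $\So$ is obtained by choosing a proper subset of these sides in each piece. The corresponding summand of the graded complex is thus a shifted tensor product of augmented chain complexes of boundaries of simplices. Its homology is one-dimensional, in degree
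\[ |\Sa|+\sum_j(k_j-1)=k-1 .\]
As this degree does not depend on $\Sa$, there are no further differentials.
\end{proof}

\noindent In a polygon every arc is peripheral and $r=k-1$, so Theorem~\ref{thm:surface}(ii) follows.

\subsection{The top degree}
\begin{proposition}\label{prop:vanishing}
We have $H_i(\Yi(\Sigma))=0$ for $i>\max(\gamma-1,0)$. If $\gamma\ge2$, then $H_{\gamma-1}(\Yi(\Sigma))$ has dimension $(\gamma-1)!\,\delta(\Sigma)$ for a holed sphere, and vanishes for all other $\Sigma$.
\end{proposition}
\begin{proof}
Let $S$ be a cleaving. The mapping classes fixing each arc of $S$ with its orientation form a subgroup of finite index in $\Gamma_S$. This subgroup is the image of the gluing homomorphism $\prod_j\Gamma(\Sigma_j)\to\Gamma$, which is injective because the product acts freely on the filling systems containing $\Sa$. As $\kk$ has characteristic zero, $S$ can contribute to $E^1_{p,q}$ only if
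\begin{equation}\label{eq:q}
q\le\sum_jh(\Sigma_j).
\end{equation}
Let $J$ index the pieces that are not polygons. For $j\in J$, formula \eqref{eq:vcd} gives $h(\Sigma_j)\le2\gamma(\Sigma_j)-1$, with equality only for holed spheres. Also $r(\Sigma_j)\ge\gamma(\Sigma_j)$ for all $j$. By \eqref{eq:additive}, the syzygy degree $i=p+q-r$ of a non-zero contribution satisfies
\begin{equation}\label{eq:bound}
i=q-\sum_jr(\Sigma_j)\le\sum_j\bigl(h(\Sigma_j)-r(\Sigma_j)\bigr)\le\sum_{j\in J}\bigl(\gamma(\Sigma_j)-1\bigr).
\end{equation}
The right side is zero if $J$ is empty, and at most $\gamma-|J|$ otherwise. So the page $E^1$ vanishes in syzygy degrees above $\max(\gamma-1,0)$, which proves the first claim.

Let $\gamma\ge2$ and suppose that $S$ contributes in syzygy degree $\gamma-1$. Then $J$ has one element $j$, we have $\gamma(\Sigma_j)=\gamma$, and equality holds throughout \eqref{eq:bound}. So $\Sigma_j$ is a holed sphere, $q=2\gamma-1$ and $p=k-1$. By \eqref{eq:additive} the dual graph of $\Sa$ is a tree. Thus $\Sigma$ is obtained from $\Sigma_j$ by successively attaching polygons along single sides, and is itself a holed sphere.

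Assume now that $\Sigma$ is a holed sphere. By \eqref{eq:q} and \eqref{eq:additive}, the rows $q>2\gamma-1$ vanish. A cleaving can contribute to the row $q=2\gamma-1$ only if some piece has $\gamma(\Sigma_j)=\gamma$, and then all its arcs are peripheral, as above. Peripheral arcs can be isotoped into a collar of the boundary, so $\Gamma$ fixes each of them. The inclusions between the corresponding resolutions $\tV_S$ commute with $\varepsilon$, so they induce the identity on $H_*(\Gamma;\kk)$. This row is therefore the complex
\[ C^{\mathrm{per}}(\Sigma)\otimes H_{2\gamma-1}(\Gamma;\kk). \]
By Lemma~\ref{lem:per} and \eqref{eq:arnold}, the term $E^2_{k-1,2\gamma-1}$ has dimension $(\gamma-1)!\,\delta(\Sigma)$. Later differentials out of this term land in higher rows, and those into it start in syzygy degree $\gamma$. All of them vanish.
\end{proof}

\noindent This proves Theorem~\ref{thm:surface}(iii).

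\subsection{The remaining degrees}
Fix $\gamma\ge1$. Let $\Sigma^x$ be a holed sphere with $\gamma+1$ boundary circles, each having $x$ sides, and with exactly one output in total. Then $r=\gamma$.

\begin{proposition}\label{prop:nonvanishing}
Let $0\le i\le\gamma-1$ and put $p=\gamma-1-i$. As $x\to\infty$,
\[ \dim H_i(\Yi(\Sigma^x))\ge i!\,x^{2p}-O(x^{2p-2}). \]
\end{proposition}
\begin{proof}
Since there is one output, a cleaving is an arc system with connected complement. In a holed sphere, an arc is non-separating exactly when it joins two different boundary circles, and cutting along it merges them. So a cleaving $S$ with $\ell$ arcs forms a forest on the set of boundary circles, and its only piece $\Sigma_1$ is a holed sphere with $\gamma(\Sigma_1)=\gamma-\ell$. The arcs and their two ends are distinguished by the circles they meet. Hence $\Gamma_S=\Gamma(\Sigma_1)$, and the coefficients in \eqref{eq:ss} are trivial.

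Let $o_\ell$ be the number of orbits of cleavings with $\ell\le\gamma$ arcs. The endpoints of the arcs, together with the order of the arc ends at each marked point, determine the cyclic sequences of sides of $\Sigma_1$. They therefore determine $\Sigma_1$ up to a homeomorphism compatible with the gluing, and so they determine the orbit. This gives $o_\ell=O(x^{2\ell})$. On the other hand, number the circles $0,\dots,\gamma$. We can successively join circle $j-1$ to circle $j$, for $j=1,\dots,\ell$, by disjoint arcs with arbitrarily chosen endpoints. So $o_\ell\ge x^{2\ell}$.

The groups $\Gamma_S$ do not depend on $x$, so column $\ell$ of $E^1$ has total dimension $O(x^{2\ell})$. The term $E^1_{p,2i+1}$ has syzygy degree $i$, and by \eqref{eq:arnold} it has dimension $i!\,o_p\ge i!\,x^{2p}$.

A differential $d^\rho$ into this term starts in column $p+\rho$ and row $2i+2-\rho$. The pieces in that column have $\gamma(\Sigma_1)=i+1-\rho$. If $\rho\le i$, their mapping class groups have no homology above degree $2i+1-2\rho$. If $\rho=i+1$, these groups are trivial and the row is $i+1>0$. If $\rho>i+1$, the column is empty. So all incoming differentials vanish. The outgoing ones land in the columns $\ell<p$, of total dimension $O(x^{2p-2})$.
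\end{proof}

\noindent Proposition~\ref{prop:vanishing} gives the vanishing asserted in Theorem~\ref{thm:main}. The non-vanishing follows from Theorem~\ref{thm:surface}(ii) when $\gamma=0$, and from Proposition~\ref{prop:nonvanishing} with $x$ large when $\gamma\ge1$. This completes the proof of Theorem~\ref{thm:main}.

\section{Koszulity of the dioperad $\BIB^\lambda$}\label{sec:bib}
\noindent By \cite{Que} (see also \cite[\S1]{Mer26}), the cobar construction on the Koszul dual of $\BIB^{1-n}$ is the quotient of $\Vi$ by all corollas without inputs. We describe its genus zero part by dissections of polygons. For the sake of the induction, we allow a polygon to have at most one \emph{neutral} side, which is neither an input nor an output.

Call a polygon \emph{admissible} if it has both an input and an output. A directed diagonal counts as an output of the region on one side of it and as an input of the region on the other. For an admissible polygon $P$, consider the sets of non-crossing directed diagonals all of whose regions are admissible. They form a simplicial complex: erasing a diagonal directed from $u$ to $v$ retains the inputs of $u$ and the outputs of $v$. Let $K(P)$ be its augmented chain complex, graded by the number of diagonals.

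Call a corner $c$ of $P$ \emph{good} if it is an endpoint of the neutral side, or if there is no neutral side. Let $K(P,c)\subset K(P)$ be spanned by the sets with no diagonal ending at $c$.

\begin{proposition}\label{prop:bib}
If $P$ is admissible with $\ell$ sides and $c$ is a good corner, then the homology of $K(P,c)$ and of $K(P)$ is concentrated in degree $\ell-3$.
\end{proposition}
\begin{proof}
We use induction on $\ell$. For $\ell=3$ both complexes are $\kk$. Let $\ell\ge4$, and let $e$ be the diagonal cutting off the triangle at $c$. It crosses no diagonal that avoids $c$.

Filter $K(P,c)$ by the number of diagonals other than $e$. The graded complex has one summand for each simplex $\sigma$ not using $e$. This summand is spanned by $\sigma$ and by $\sigma\cup\{e\}$ with each allowed direction of $e$. Let $Q$ be the region of $\sigma$ containing $c$, and let $Q'$ be its set of sides other than the two at $c$.

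Suppose that neither side at $c$ is an output. Then one of them is an input, and $e$ must point out of the triangle. This direction is allowed, since $Q'$ contains an output. So every summand is acyclic. The same holds if neither side at $c$ is an input.

Otherwise the sides at $c$ are an input and an output, and $P$ has no neutral side because $c$ is good. Now $e$ may point out of the triangle exactly when $Q'$ contains an output, and into it exactly when $Q'$ contains an input. At least one of these holds, and the summand is acyclic unless both do. Let $P'$ be obtained from $P$ by removing the triangle and making $e$ neutral. Both directions $e^+,e^-$ are allowed exactly when $P'$ is admissible and $\sigma$ is a simplex for $P'$. So either $K(P,c)$ is acyclic, or $\sigma\mapsto(e^+-e^-)\wedge\sigma$ is a quasi-isomorphism $K(P')\to K(P,c)$ raising degrees by one. As $P'$ has $\ell-1$ sides, the claim for $K(P,c)$ follows by induction.

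Finally, filter $K(P)$ by the number of diagonals ending at $c$. A simplex consisting of $j\ge0$ such diagonals cuts $P$ into admissible polygons $P_0,\dots,P_j$, with $\ell_0+\dots+\ell_j=\ell+2j$ sides in total, and $c$ is good in each of them. The corresponding summand of the graded complex is $\bigotimes_aK(P_a,c)$, shifted by $j$. By what we have just proved and by induction, its homology lies in degree $j+\sum_a(\ell_a-3)=\ell-3$.
\end{proof}

\noindent If $P$ has no neutral side, the corresponding genus zero summand of the cobar construction is the linear dual of $K(P)$, with a set of $j$ diagonals in syzygy degree $\ell-3-j$. By Proposition~\ref{prop:bib} its homology lies in syzygy degree zero, which proves Theorem~\ref{thm:bib}.

\end{document}
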